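\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yo}{\mathsf{y}}

\begin{document}

\title{Continuous triangle functions as compact semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schweizer and Sklar asked for a description of all continuous triangle functions analogous to that of continuous t-norms. We show that the resulting semigroups admit no such classification: their isomorphism problem is exactly as hard as the isometry problem for Polish metric spaces. Moreover, their closed subsemigroups are precisely the compact metrisable commutative semigroups without non-trivial subgroups.
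\end{abstract}

\maketitle

\section*{Introduction}

Menger's proposal \cite{Men42} to replace numerical distances by distribution functions raised at once the question of how such distances should be added. His own answer led to t-norms, Wald \cite{Wal43} preferred convolution, and \v{S}erstnev subsumed both under the notion of a \emph{triangle function}: a commutative ordered monoid structure on the lattice $\Delta$ of distance distribution functions whose neutral element is the top element (see \cite{SS83}). From the point of view of Lawvere \cite{Law73}, choosing a triangle function means choosing a base of enrichment. This viewpoint appears in Flagg's work on continuity spaces \cite{Fla97}, and Hofmann and Reis \cite{HR12}, whose paper is our starting point, used it to study completeness and exponentiability for one such base. It is then natural to ask which bases there are.

For the unit interval the answer is classical. By the theorems of Mostert and Shields \cite{MS57} and Ling \cite{Lin65}, every continuous t-norm is an ordinal sum of copies of just two t-norms, and is therefore determined up to isomorphism by a labelled countable chain. In 1983 Schweizer and Sklar posed the problem of determining all continuous triangle functions and of finding, if possible, a corresponding representation \cite[Section 7.9]{SS83}. The classification results known to us concern particular families. Frank \cite{Fra75} determined the associative operations among the convolutions defined by copulas, while Ying \cite{Yin92} and Lai, Luo and Zhang \cite{LLZ25} determined the triangle functions of the form $\tau_{T,L}$. A survey can be found in \cite{SPS}.

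In the first part of this paper we determine the possible substructures of a continuous triangle function. Every compact metrisable commutative ordered semigroup with $st\le s$ occurs (Theorem \ref{thm:universal}), so the obvious restrictions are the only ones. In the second part we determine the exact difficulty of the classification problem. To every infinite Polish metric space we assign, continuously in its code, a continuous triangle function, in such a way that two spaces are isometric if and only if the associated semigroups are isomorphic, algebraically or topologically (Theorem \ref{thm:reduction}). Hence topological isomorphism of continuous triangle functions is a \emph{complete orbit equivalence relation} (Theorem \ref{thm:complete}). In particular, neither labelled chains nor any other countable structures, assigned in a Borel way, can classify these semigroups. In this sense the problem of Schweizer and Sklar has a negative answer.

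Both parts rest on enriched presheaves: the first uses Day's convolution \cite{Day70}, the second the fact that a complete metric space is determined by its presheaves. The main obstacle in the second part is that a triangle function must be monotone for a fixed and rather rigid order, whereas the isomorphisms have to be very flexible. We obtain the flexibility from a theorem of Toru\'nczyk and West \cite{TW89}, and the monotonicity by hiding a Lipschitz perturbation behind a strictly increasing quantity, in the spirit of Smale's construction of competitive systems \cite{Sma76}.

\section{A brief introduction to triangle functions}

\subsection{Distribution functions}

We write $\Delta$ for the set of monotone left continuous functions $F:(0,\infty)\to[0,1]$, ordered pointwise. Its top element $\eps$ is the constant function $1$. Throughout, ``monotone'' means non-decreasing, monotone functions which agree almost everywhere are identified, and $r^+=\max(r,0)$.

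We equip $\Delta$ with the compact metrisable topology of weak convergence. Convergence in this topology is equivalent to convergence almost everywhere and to convergence in $L^1$ on bounded intervals. It is also equivalent to Hausdorff convergence of the \emph{completed graphs}, that is, of the monotone paths from $(0,0)$ to $(\infty,1)$ in $[0,\infty]\times[0,1]$ obtained by filling in the jumps. The order of $\Delta$ is closed, and $\vee$ and $\wedge$ are continuous.

\subsection{Triangle functions}

A \emph{triangle function} is an associative, commutative and monotone operation $\otimes:\Delta\times\Delta\to\Delta$ with neutral element $\eps$. It satisfies $F\otimes G\le F$. A \emph{probabilistic metric space} over $\otimes$ is a category enriched in $(\Delta,\otimes,\eps)$; as in \cite{HR12}, symmetry and separation are not required. If $\otimes$ is continuous, then $(\Delta,\otimes)$ is a compact semigroup.

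\begin{examples}
Convolution and the pointwise minimum are continuous triangle functions. So is
\[
 (F\otimes G)(x)=\sup_{r+s=x}T(F(r),G(s)),
\]
for every continuous t-norm $T$. This last operation preserves suprema in each variable, so it makes $\Delta$ a quantale. For the product t-norm one obtains the quantale of \cite{HR12}.
\end{examples}

\subsection{Classification problems}\label{subsect:class}

Let $E$ and $E'$ be equivalence relations on Polish spaces. One says that $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $f$ with $x\mathrel{E}y\iff f(x)\mathrel{E'}f(y)$. The relation $E$ is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in some countable language. It is a \emph{complete orbit equivalence relation} if it is Borel reducible to the orbit relation of a continuous action of a Polish group on a Polish space, and every such orbit relation is Borel reducible to $E$. A complete orbit equivalence relation is neither Borel nor classifiable by countable structures \cite{Hjo00}.

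\begin{examples}\label{exs:class}
\begin{enumerate}
\item For continuous t-norms, algebraic, topological and order isomorphism coincide, since the order is given by divisibility. By the ordinal sum theorem, this relation is classifiable by countable structures; see \cite{HSZ} for its exact complexity.
\item Let $\cM\subseteq\R^{\N\times\N}$ be the Polish space of all metrics on $\N$, and let $M_d$ be the completion of $(\N,d)$. The relation ``$M_d$ is isometric to $M_{d'}$'' on $\cM$ is a complete orbit equivalence relation, by Gao and Kechris \cite{GK03} and Clemens \cite{Cle12}. So is homeomorphism of compact metric spaces \cite{Zie16}; see \cite{RZ18} for general compact structures.
\item The continuous triangle functions form a closed subset of the Polish space $C(\Delta\times\Delta,\Delta)$, on which the Polish group of all homeomorphisms of $\Delta$ acts continuously. Two triangle functions lie in the same orbit precisely when they define isomorphic topological semigroups.
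\end{enumerate}
\end{examples}

\section{Subsemigroups of triangle functions}

\subsection{Presheaves on a compact ordered semigroup}

Let $S$ be a compact metrisable commutative topological semigroup with a closed partial order, such that the multiplication is monotone and $st\le s$ for all $s,t\in S$. Our aim is to embed $S$ into some $(\Delta,\otimes)$. After adjoining an isolated point we may assume that $S$ has a neutral element $1$ which is its top element.

The continuous monotone functions $S\to[0,1]$ determine the order \cite{Nac65}, and by separability a sequence $g_1,g_2,\dots$ of them suffices. Put
\[
 a(s,t)=2^{-d(s,t)},\qquad\text{where}\quad d(s,t)=\sup_{n\ge1,\ r\in S}2^{-n}\bigl(g_n(sr)-g_n(tr)\bigr)^+.
\]
Then $a:S\times S\to[\frac12,1]$ is continuous, and
\[
 a(s,t)=1\iff s\le t,\qquad a(r,s)\,a(s,t)\le a(r,t),\qquad a(s,t)\le a(sr,tr).
\]
Let $T$ be the set of all $\varphi:S\to[0,\infty]$ with $a(s,t)\varphi(t)\le\varphi(s)$ for all $s,t$, ordered pointwise. It contains the constant functions, and it is closed under pointwise suprema, infima, sums and positive multiples. Every $\varphi\in T$ satisfies
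\[
 \varphi(1)\le\varphi\le2\varphi(1).
\]
By the Arzel\`a--Ascoli theorem, $T$ is compact for uniform convergence of $[0,\infty]$-valued functions. The supremum and the infimum of a non-empty compact subset of $T$ depend continuously on that subset.

On $T_1=\{\varphi\in T\mid\varphi\le1\}$ we consider the Day convolution
\[
 (\varphi\odot\psi)(r)=\max_{s,t\in S}a(r,st)\,\varphi(s)\,\psi(t).
\]
It is continuous, monotone and commutative, and the constant $1$ is neutral. It is associative since both threefold products are given by $\max_{s,t,u} a(r,stu)\varphi(s)\psi(t)\chi(u)$. The Yoneda embedding $s\mapsto a(-,s)$ is a continuous order embedding $S\to T_1$. It preserves products because $a(s',s)\,a(t',t)\le a(s't',st)$.

\subsection{An adjunction between presheaves and distribution functions}

\begin{lemma}\label{lem:adj}
There are continuous monotone maps $J:T\to\Delta$ and $P:\Delta\to T$ with $PJ=\id$, $JP\le\id$ and $J(\infty)=\eps$.
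\end{lemma}
\begin{proof}
For $n\in\mathbb{Z}$, the set $\{\varphi\in T\mid 2^n\le\varphi(1)\le2^{n+1}\}$ is compact, convex and metrisable. By the Hahn--Mazurkiewicz theorem it is the image of a path from the constant $2^n$ to the constant $2^{n+1}$. Concatenating these paths gives a continuous surjection $\gamma:[0,1]\to T$ which takes the value $0$ only at $0$ and the value $\infty$ only at $1$.

For $(x,y)\in[0,\infty]\times[0,1]$, put $\bar x=\min((x-1)^+,1)$ and
\[
 \Gamma(x,y)=
 \begin{cases}
 \sup\gamma([\bar x,y])&\text{if }\bar x\le y,\\
 \inf\gamma([y,\bar x])&\text{if }y\le\bar x,
 \end{cases}
 \qquad
 R(x,y)=\frac{1+y}{1+\bar x}\,\Gamma(x,y)+\Bigl(\frac1x-1\Bigr)^+.
\]
The map $R$ takes values in $T$, is continuous, is monotone in $y$ and is antitone in $x$. Moreover,
\[
 R(0,y)=R(x,1)=\infty,\qquad R(1+y,y)=\gamma(y).
\]
For $0<y<1$ the function $\Gamma(x,y)$ is everywhere finite and positive. Hence $y\mapsto R(x,y)(s)$ is strictly increasing, for all $x>0$ and $s\in S$. Define
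\[
 P(F)=\inf_{0<x<\infty}R(x,F(x)),\qquad J(\varphi)(x)=\min\{y\mid\varphi\le R(x,y)\}.
\]
The function $J(\varphi)$ is monotone and lower semicontinuous, so it belongs to $\Delta$. Clearly $J(\infty)=\eps$, and $J(\varphi)\le F$ is equivalent to $\varphi\le P(F)$. If $F$ equals $y$ on $(0,1+y]$ and $1$ afterwards, then $P(F)=\gamma(y)$. Thus $P$ is a surjective right adjoint of $J$, which gives $PJ=\id$ and $JP\le\id$.

Since $P(F)$ is also the infimum of $R$ over the completed graph of $F$, the map $P$ is continuous. Finally, let $\varphi_n\to\varphi$ and $0<x<\infty$. The order of $T$ is closed, so $J(\varphi)(x)\le\liminf J(\varphi_n)(x)$. If $y>J(\varphi)(x)$, then $\varphi(s)<R(x,y)(s)$ for all $s$. By compactness of $S$, $\varphi_n\le R(x,y)$ for large $n$. Hence $J(\varphi_n)(x)\to J(\varphi)(x)$, and $J$ is continuous.
\end{proof}

\subsection{The embedding theorem}

Transporting $\odot$ along this adjunction gives an associative operation on $\Delta$, but one without neutral element. We use the constants between $1$ and $\infty$ to repair this. For $F,G\in\Delta$ and $\nu\in[1,\infty]$, put
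\[
 \lambda_F=\max(1,P(F)(1)),\qquad \varphi_F=P(F)\wedge1,\qquad b_\nu=(1-1/\nu)\,J(\nu),
\]
and define
\[
 \sigma(F,G)=J\bigl(\min(\lambda_F,\lambda_G)\cdot(\varphi_F\odot\varphi_G)\bigr),\qquad
 F\otimes G=\sigma(F,G)\vee\bigl(F\wedge G\wedge b_{\max(\lambda_F,\lambda_G)}\bigr).
\]
Note that $\lambda_F>1$ implies $\varphi_F=1$, and that $b_\nu$ increases continuously from $b_1=0$ to $b_\infty=\eps$.

\begin{lemma}
The operation $\otimes$ is a continuous triangle function.
\end{lemma}
\begin{proof}
It is continuous, monotone and commutative by construction. Put $KF=J(\lambda_F\varphi_F)$. Since $\lambda_F\varphi_F\le P(F)$, we have $KF\le F$. Moreover, $KF$ has the same $\lambda$ and $\varphi$ as $F$, and hence so has every element between $KF$ and $F$. If $\lambda_F\ge\lambda_G$ and $\lambda_F>1$, then $b_{\lambda_F}\le KF\le F$, and therefore
\begin{equation}\label{eq:action}
 F\otimes G=KG\vee(G\wedge b_{\lambda_F}).
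\end{equation}
In particular, $\eps$ is neutral. If $\lambda_F=\lambda_G=1$, then $F\otimes G=J(\varphi_F\odot\varphi_G)$. In both cases
\[
 \lambda_{F\otimes G}=\min(\lambda_F,\lambda_G),\qquad\varphi_{F\otimes G}=\varphi_F\odot\varphi_G,\qquad K(F\otimes G)=\sigma(F,G).
\]

For associativity, let $\lambda_F\ge\lambda_G\ge\lambda_H$ and consider $F\otimes(G\otimes H)$, $(F\otimes G)\otimes H$ and $(F\otimes H)\otimes G$. If $\lambda_F=1$, all three equal $J(\varphi_F\odot\varphi_G\odot\varphi_H)$. If $\lambda_F>1$, all three equal $G\otimes H$. For the first product this follows from \eqref{eq:action}, since $K(G\otimes H)=\sigma(G,H)$ and $b_{\lambda_G}\le b_{\lambda_F}$. For the other two, \eqref{eq:action} shows that multiplying $G$ or $H$ by $F$ changes neither its $\lambda$, nor its $\varphi$, nor its meet with $b_{\lambda_G}$.
\end{proof}

For $\varphi,\psi\in T_1$ we have $J(\varphi)\otimes J(\psi)=J(\varphi\odot\psi)$. Thus $s\mapsto J(a(-,s))$ is a continuous multiplicative order embedding, and we have proved the non-trivial half of

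\begin{theorem}\label{thm:universal}
A topological semigroup $S$ with a partial order is isomorphic, as an ordered topological semigroup, to a closed subsemigroup of $(\Delta,\otimes)$ for some continuous triangle function $\otimes$ if and only if $S$ is compact, metrisable and commutative, its order is closed, its multiplication is monotone, and $st\le s$ for all $s,t\in S$.
\end{theorem}

\begin{corollary}\label{cor:groupfree}
A compact metrisable commutative semigroup embeds into $(\Delta,\otimes)$ for some continuous triangle function $\otimes$ if and only if all its subgroups are trivial.
\end{corollary}
\begin{proof}
Necessity follows from $F\otimes G\le F$. Conversely, put $s\le t$ if $s\in\{t\}\cup tS$. This is a closed preorder for which the multiplication is monotone and $st\le s$, so only anti-symmetry needs proof. Let $s=tu$ and $t=sv$, and let $e$ be the idempotent in the closed subsemigroup generated by $uv$. Since $s=s(uv)^n$ for all $n$, we have $s=se$. The element $euv$ lies in a group with neutral element $e$, and hence so does $ev$. Thus $ev=e$ and $t=sev=s$.
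\end{proof}

\begin{remark}
Suppose that $S$ as in Theorem \ref{thm:universal} is a monoid, for instance a quantale. Redefining the embedding at the neutral element to be $\eps$ gives an embedding of ordered monoids, in general discontinuous at that point. Hence the category of $S$-enriched categories is isomorphic to a full subcategory of the category of probabilistic metric spaces over $\otimes$.
\end{remark}

\subsection{Example: quantales}

One cannot require in Theorem \ref{thm:universal} that $\otimes$ preserves suprema. Indeed, every triangle function which makes $\Delta$ a quantale satisfies
\begin{equation}\label{eq:law}
 F\otimes G\otimes H\le(F\otimes F)\vee(G\otimes G)\vee(H\otimes H).
\end{equation}
It suffices to check this for one-step functions $c\cdot1_{(x,\infty)}$, since these generate $\Delta$ under suprema. Given three of them, choose one with largest $x$ and one with smallest $c$. One which has not been chosen, say $H$, satisfies $H\ge F\wedge G\ge F\otimes G$, and \eqref{eq:law} follows.

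Consider now the commutative semigroup with zero generated by $r,s,t$ subject to $r^2=s^2=t^2=0$. It has eight elements, and it embeds into a continuous triangle function by Corollary \ref{cor:groupfree}. In a quantale structure as above, however, \eqref{eq:law} would give $rst\le0=0\cdot rst\le rst$, although $rst\ne0$.

\section{Homeomorphisms of spaces of monotone functions}

\subsection{The Hilbert cube}\label{subsect:cube}

Let $Q=[0,1]^\N$. A closed subset $Z\subseteq Q$ is a \emph{$Z$-set} if the identity is a uniform limit of continuous maps $Q\to Q\setminus Z$. A continuous map $\Pi:E\to Y$ is \emph{soft} if, for every continuous map from a paracompact space into $Y$, each continuous lifting defined on a closed subset extends to a continuous lifting on the whole space. We use the following results.
\begin{enumerate}
\item[(Q1)] The cube $Q$ is homogeneous \cite{Kel31}, and each of its homeomorphisms is isotopic to the identity \cite{Won67}.
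\item[(Q2)] Every homeomorphism between $Z$-sets of $Q$ extends to a homeomorphism of $Q$ \cite{And67}.
\item[(Q3)] An open continuous affine surjection between metrisable compact convex subsets of locally convex spaces is soft. This is a consequence of Michael's selection theorem \cite{Mic56}.
\item[(Q4)] Let $\Pi:E\to Y$ be a soft map between compact metrisable absolute retracts. Assume that, arbitrarily close to the identity, there are continuous maps $\gamma_+,\gamma_-:E\to E$ with disjoint images and $\Pi\gamma_\pm=\Pi$. Then there is a homeomorphism $E\to Y\times Q$ with first component $\Pi$ \cite{TW89}.
\end{enumerate}

\subsection{A trivial bundle}

Let $B=\{v\in L^\infty(0,1)\mid0\le v\le1\}$, with the weak$^*$ topology. For $v\in L^\infty(0,1)$ put
\[
 p(v)=\Bigl(\int_0^1v(s)\,ds,\ \int_0^1s\,v(s)\,ds\Bigr),
\]
and let $p_0$ be the value of $p$ at the constant $\frac15$. For $r\in\R^2$, let $c_r$ be the function which vanishes on $(0,\frac12)$, is affine on $(\frac12,1)$, and satisfies $p(c_r)=r$. There is a constant $C_0$ with $\|c_r\|_\infty\le C_0|r|$.

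Choose disjoint open intervals $I_n\subseteq(0,\xi)$ for $n\in\N$, where $\xi<\frac12$, and smooth functions $g_n\ge0$ of integral $1$ with compact support in $I_n$. Define $\pi:B\to Q$ by $\pi_n(v)=\int vg_n$. For $z\in Q$, let $v_z$ be equal to $z_n$ on $I_n$ and to $\frac15$ elsewhere. We fix $\xi$ and a closed disc $D$ centred at $p_0$ so small that
\[
 \varsigma(r,z)=v_z+c_{r-p(v_z)}\qquad(r\in D,\ z\in Q)
\]
takes values in $[\frac1{10},\frac3{10}]$ on $(\frac12,1)$. Then $\varsigma$ is a continuous section of the affine map
\[
 \Pi=(p,\pi):B_D\to D\times Q,\qquad\text{where } B_D=\{v\in B\mid p(v)\in D\}.
\]

\begin{lemma}\label{lem:bundle}
There is a homeomorphism $B_D\to(D\times Q)\times Q$ with first component $\Pi$. Moreover,
\[
 Z=\{v\in B\mid p(v)=p_0\text{ and }v=\tfrac15\text{ on }(\tfrac12,1)\}
\]
is a $Z$-set in the Hilbert cube $\{v\in B\mid p(v)=p_0\}$.
\end{lemma}
\begin{proof}
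We first show that $\Pi$ is open. Let $v\in B_D$ and $(r^j,z^j)\to\Pi(v)$. On each $I_n$, replace $v$ by a convex combination of $v$ with the constant $0$ or $1$, so as to obtain $w^j\in B$ with $\pi(w^j)=z^j$; no change is made if $\pi_n(v)=z^j_n$. For fixed $n$ the weight of the constant tends to $0$. Hence $w^j\to v$ in $L^1$, and $e_j=r^j-p(w^j)\to0$. Put $t_j=10C_0|e_j|$. For large $j$, the functions
\[
 (1-t_j)(w^j+c_{e_j})+t_j\,\varsigma(r^j,z^j)
\]
belong to $B$ and are mapped to $(r^j,z^j)$, and they converge to $v$. So $\Pi$ is open, and therefore soft by (Q3).

Now let $0<t<1$. Divide $(\frac12,1)$ into $N$ equal cells, and let $A_Nv$ be obtained from $v$ by averaging over each cell. As $N\to\infty$, the maps $A_N$ converge to the identity uniformly on the compact space $B$. So, for large $N$, the error $e(v)=p(v)-p(A_Nv)$ satisfies $C_0|e(v)|\le t/20$ for all $v\in B$. Choose $\omega\ne0$ supported in the first cell with $|\omega|\le1$ and $p(\omega)=0$, and put
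\[
 \gamma_\pm(v)=(1-t)(A_Nv+c_{e(v)})+t\,\varsigma(\Pi v)\pm\tfrac{t}{20}\,\omega.
\]
These are continuous maps $B_D\to B_D$ with $\Pi\gamma_\pm=\Pi$, and they are close to the identity for small $t$ and large $N$. On the first cell, $\omega$ is orthogonal to the affine functions, and all other summands are affine. Hence $\int\gamma_\pm(v)\,\omega=\pm\frac t{20}\int\omega^2$. Therefore the two images are disjoint from each other and from $Z$. The first assertion follows from (Q4), and the second by restricting $\gamma_+$ to the fibre of $p$ over $p_0$.
\end{proof}

\subsection{Profiles}

A \emph{profile} is a monotone function $u:(0,4)\to[0,1]$. The profiles form a compact space $\cU$ under the $L^1$-norm $\|\cdot\|$. The completed graph of $u$ runs from $(0,0)$ to $(4,1)$ and meets each line $x+y=s$, for $0\le s\le5$, in exactly one point. We denote the ordinate of this point by $y_u(s)$. In this way profiles correspond bijectively to the Lipschitz functions $y:[0,5]\to[0,1]$ with $y(0)=0$, $y(5)=1$ and $0\le y'\le1$. Since the shear $(x,y)\mapsto(x+y,y)$ preserves area,
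\[
 \int_0^5|y_u-y_{u'}|=\|u-u'\|,\qquad\int_0^5y_u=\frac12+\int_0^4u.
\]
Define $v_u\in B$ by $v_u(s)=y_u'(2+s)$, and write $\pi(u)=\pi(v_u)$. Integration by parts shows that $\pi_n$ is $\|g_n'\|_\infty$-Lipschitz on $\cU$. Hence there are numbers $\zeta_n\in(0,1]$ with
\begin{equation}\label{eq:weights}
 \zeta_n\sum_{i\le n}|\pi_i(u)-\pi_i(u')|\le\|u-u'\|.
\end{equation}
We measure the deviation of $u$ from the linear profile by the $1$-Lipschitz function
\[
 \Theta(u)=\int_{[0,2]\cup[3,5]}\Bigl|y_u(s)-\frac s5\Bigr|\,ds+\Bigl|\int_2^3\Bigl(y_u(s)-\frac s5\Bigr)ds\Bigr|.
\]
If $\Theta(u)=0$, then $p(v_u)=p_0$ and $y_u(2)=\frac25$. By compactness we can fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
 \Theta(u)\le2\delta\quad\Longrightarrow\quad p(v_u)\in D\ \text{ and }\ y_u(2)>0.
\end{equation}

We also need a copy of $Q$ inside $\cU$. Choose non-zero smooth functions $\psi_n$ of integral $0$, with disjoint supports in $(\frac85,2)$ and with $|\psi_n|,|\psi_n'|\le\frac14$. For $h\in Q$, put
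\[
 e_h(x)=\frac x4+\sum_n\zeta_n\,h(n)\,\psi_n(x).
\]
This is a profile of integral $2$, and $y_{e_h}(s)=s/5$ outside $(2,\frac52)$. Hence $\Theta(e_h)=0$, and $h\mapsto v_{e_h}$ embeds $Q$ into $Z$.

We call an isotopy $(H_t)_{0\le t\le1}$ of $\cU$ with $H_0=\id$ \emph{admissible} if each $H_t$ preserves $\Theta$ and the integral, and $H_tu$ differs from $u$ only at points of $(1,3)$ where both are positive.

\begin{proposition}\label{prop:isotopy}
\begin{enumerate}
\item For every homeomorphism $g$ of $Q$ there is an admissible isotopy with $\pi(H_1u)=g(\pi(u))$ whenever $\Theta(u)\le\delta$.
\item For every homeomorphism $\theta:L\to L'$ between closed subsets of $Q$ there is an admissible isotopy with $H_1e_h=e_{\theta(h)}$ for all $h\in L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $B_D$ with $D\times Q\times Q$ by Lemma \ref{lem:bundle}. In the first case, let $\hat g$ be the homeomorphism $g\times\id$ of $Q\times Q$. In the second case, use (Q2) to choose a homeomorphism $\hat g$ of $\{p_0\}\times Q\times Q$ which sends $v_{e_h}$ to $v_{e_{\theta(h)}}$ for all $h\in L$. By (Q1) there is an isotopy $\hat g_t$ from the identity to $\hat g$. Then $G_t=\id_D\times\hat g_t$ is an isotopy of $B_D$ which preserves $p$.

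Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. If $\Theta(u)\le2\delta$, define $H_tu$ by replacing $v_u$ with $G_{t\chi(\Theta(u))}(v_u)$ and leaving $y_u$ unchanged outside $(2,3)$. Otherwise put $H_tu=u$. Since $p$ is preserved, so are $y_u(3)$ and $\int_2^3y_u$. Thus $H_tu$ is a profile with the same $\Theta$ and the same integral as $u$. It follows that $H_t$ is bijective, and $(H_t)$ is an isotopy with the required effect at $t=1$. The altered arc of the graph lies over $[1,3]$ and at height at least $y_u(2)>0$, so the isotopy is admissible.
\end{proof}

\section{The isomorphism problem}

\subsection{Presheaves on a metric space}

For $d\in\cM$, the metric $\bar d=d/(1+d)$ determines $d$ and satisfies the triangle inequality strictly on triples of distinct points. Put
\[
 L_d=\{f\in Q\mid |f(i)-f(j)|\le\bar d(i,j)\text{ for all }i,j\in\N\}.
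\]
This is a compact lattice, closed under the shifts $f\ominus r=(f-r)^+$ for $r\ge0$. It can be identified with the set of non-expansive maps $(M_d,\bar d)\to[0,1]$, with pointwise convergence. We parametrise it one coordinate at a time, as in \cite{Kel31}.

\begin{lemma}\label{lem:coordinates}
There are homeomorphisms $K_d:Q\to L_d$ such that $K_d(z)$ is continuous in $(d,z)$ and $|K_d(z)(n)-K_d(z')(n)|\le\sum_{i\le n}|z_i-z_i'|$.
\end{lemma}
\begin{proof}
Define $f=K_d(z)$ recursively by $f(n)=(1-z_n)a_n+z_nb_n$, where
\[
 a_n=\max\bigl(\{0\}\cup\{f(i)-\bar d(i,n)\mid i<n\}\bigr),\quad
 b_n=\min\bigl(\{1\}\cup\{f(i)+\bar d(i,n)\mid i<n\}\bigr).
\]
The interval $[a_n,b_n]$ consists of the values of $f(n)$ compatible with the earlier ones, and $a_n<b_n$ by the strict triangle inequality. So $K_d$ is a continuous bijection between compact spaces. Joint continuity and the estimate follow by induction on $n$.
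\end{proof}

The next lemma is an instance of the principle that an enriched category is determined by its presheaves up to Cauchy completion (compare \cite{Law73,HR12}).

\begin{lemma}\label{lem:morita}
The spaces $M_d$ and $M_{d'}$ are isometric if and only if there is an order isomorphism $\theta:L_d\to L_{d'}$ which commutes with all shifts. In this case $\theta$ can be chosen to be a homeomorphism.
\end{lemma}
\begin{proof}
An isometry induces such a homeomorphism by composition. Conversely, $\theta$ preserves $\sup(f-g)^+=\min\{r\mid f\ominus r\le g\}$, and hence the uniform distance. The map $x\mapsto\yo_x=1-\bar d(x,-)$ embeds $(M_d,\bar d)$ isometrically into $L_d$. It therefore suffices to show that its image consists precisely of the join-irreducible $g$ with $\sup g=1$.

If $\yo_x=g_1\vee g_2$, then $g_i(x)=1$ for some $i$, and so $g_i=\yo_x$. Now let $g$ be join-irreducible with $\sup g=1$. Let $0<r<1$ and choose $x$ with $g(x)>1-r$. Let $g_1$ and $g_2$ be the suprema of the functions $(g(z)-\bar d(z,-))^+$ over all $z$ with $\bar d(x,z)<r$ and with $\bar d(x,z)\ge r$, respectively. Then $g=g_1\vee g_2$ and $g_2(x)\le1-r$. Thus $g=g_1\le\yo_x+r$, and also $g\ge\yo_x-r$. So $g$ is a uniform limit of functions $\yo_x$, and it is one of them because $M_d$ is complete.
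\end{proof}

To encode joins and shifts in a single operation, we define on $L_d\times[0,\infty)$
\[
 (f,s)*(g,t)=\Bigl(\bigl(f\ominus(s-t)^+\bigr)\vee\bigl(g\ominus(t-s)^+\bigr),\ \frac{s+t}2\Bigr).
\]
This operation is commutative and idempotent.

\begin{lemma}\label{lem:magma}
Let $I,I'\subseteq[0,\infty)$ be unbounded intervals. If $(L_d\times I,*)$ and $(L_{d'}\times I',*)$ are algebraically isomorphic, then $M_d$ and $M_{d'}$ are isometric.
\end{lemma}
\begin{proof}
We have $(f,s)*(g,t)=(g,t)$ if and only if $s=t$ and $f\le g$. Hence an isomorphism has the form $(f,s)\mapsto(\theta_s(f),j(s))$, with order isomorphisms $\theta_s$ and a midpoint-preserving bijection $j:I\to I'$. Being bounded below, $j$ is affine, with some slope $\alpha>0$. For $s\le t$ we have $(f,s)*(0,t)=(f,\frac{s+t}2)$, so $\theta=\theta_s$ does not depend on $s$. The same product for $s\ge t$ gives $\theta(f\ominus r)=\theta(f)\ominus\alpha r$ for all $r\ge0$. Since $1\ominus r=0$ exactly when $r\ge1$, we get $\alpha=1$. Now Lemma \ref{lem:morita} applies.
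\end{proof}

\subsection{The triangle function of a metric}

Fix $d\in\cM$. The product constructed below reads an element of $L_d$ from each factor on the interval $(3,7)$, combines the two using $*$, and writes the result on $(9,13)$. Since the result is never read again, no associativity of $*$ is needed.

We split $F\in\Delta$ into its lower and upper halves,
\[
 F^\flat=\min(2F,1),\qquad F^\sharp=(2F-1)^+.
\]
Then $F=\frac12(F^\flat+F^\sharp)$. A pair $(l,u)\in\Delta\times\Delta$ is of the form $(F^\flat,F^\sharp)$ precisely when $l=1$ wherever $u>0$. Put
\[
 \rho(F)=\int_0^1F^\sharp,\qquad
 k_F(x)=\begin{cases}\frac1x\int_0^xF^\sharp&\text{if }x\le1,\\ \rho(F)&\text{if }x\ge1,\end{cases}
 \qquad n_F=F^\sharp-k_F.
\]
The function $k_F$ is continuous and monotone, and $n_F\ge0$. We also need the continuous functionals
\[
 q(F)=\int_1^2F^\flat,\qquad w(F)=\int_2^8n_F,\qquad m(F)=\int_7^8F^\sharp,\qquad A(F)=(1+q(F))\,w(F).
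\]
We will repeatedly use that
\begin{equation}\label{eq:rhoq}
 \rho(F)>0\quad\Longrightarrow\quad F^\flat=1\text{ on }(1,\infty)\quad\Longrightarrow\quad q(F)=1.
\end{equation}

If $\rho(F)=0$ and $w(F)>0$, then $m(F)\ge w(F)/6>0$, and we define
\[
 u_F(x)=\frac{F^\sharp(3+x)}{m(F)}\quad(0<x<4),\qquad
 \kappa(F)=(1-2q(F))^+\Bigl(1-\frac{\Theta(u_F)}\delta\Bigr)^+.
\]
Here $u_F$ is a profile. In all other cases we put $\kappa(F)=0$. The \emph{label} of $F$ is
\[
 \ell(F)=\bigl(K_d(\pi(u_F)),\,-\log\kappa(F)\bigr)\in L_d\times[0,\infty)
\]
if $\kappa(F)>0$. Otherwise it is a new symbol $o$, which we declare absorbing for $*$.

For $h\in Q$, let $E_h:(8,\infty)\to[0,1]$ be equal to $0$ on $(8,9]$, to $e_h(x-9)$ on $(9,13)$, and to $1$ afterwards. Put
\[
 X(F,G)=
 \begin{cases}
 \exp(-2s)\,E_h=\kappa(F)\kappa(G)E_h&\text{if }\ell(F)*\ell(G)=(h,s),\\
 0&\text{if }\ell(F)*\ell(G)=o.
 \end{cases}
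\]
For a constant $\eta>0$, to be fixed in the next lemma, let
\[
 \beta(F,G)=\eta\,A(F)A(G)\bigl(1+\eta X(F,G)\bigr)\ \text{ on }(8,\infty),\qquad\beta(F,G)=0\ \text{ on }(0,8].
\]
Finally, put
\[
 W(F,G)=k_Fk_G+k_Fn_G+k_Gn_F+\beta(F,G),\qquad
 F\otimes_dG=\tfrac12\bigl(F^\flat\wedge G^\flat+W(F,G)\bigr).
\]
On $(0,1)$, the expression for $W$ is Kendall's convolution \cite{Ken74} of $F^\sharp$ and $G^\sharp$.

\begin{lemma}\label{lem:monotone}
There is $\eta>0$, independent of $d$, such that $F\le F'$ implies $W(F,G)\le W(F',G)$.
\end{lemma}
\begin{proof}
We first show that there is a constant $C$, independent of $d$, with
\begin{equation}\label{eq:lip}
 |X(F,G)-X(F',G)|\le C\bigl(|q(F)-q(F')|+\|u_F-u_{F'}\|\bigr)
\end{equation}
at every point, whenever both profiles are defined. Fix $x$, and fix $G$ with $\kappa(G)>0$. The number $E_h(x)\in[0,1]$ depends on at most one coordinate $h(n)$, with Lipschitz constant at most $\zeta_n\le1$. In turn, $h(n)$ is $1$-Lipschitz in $\log\kappa(F)$ and in $f(n)$, where $f=K_d(\pi(u_F))$. Hence $X(F,G)(x)$ is $2$-Lipschitz in $\kappa(F)\in[0,1]$ and $\zeta_n$-Lipschitz in $f(n)$. Now \eqref{eq:lip} follows from Lemma \ref{lem:coordinates}, \eqref{eq:weights} and the definition of $\kappa$.

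We take $\eta=\min(\frac1{144},\frac1{32C})$. Since $W(F,G)=k_Fn_G+k_GF^\sharp+\beta(F,G)$, the assertion is clear on $(0,8]$. On $(8,\infty)$ we distinguish three cases.

Assume first that $q(F)=q(F')=1$. Then $X=0$ and $A(F)=2\int_2^8F^\sharp-12\rho(F)$, so
\[
 W(F,G)=\rho(F)\bigl(n_G-12\eta A(G)\bigr)+\rho(G)F^\sharp+2\eta A(G)\int_2^8F^\sharp,
\]
and likewise for $F'$. This is monotone in $F$, because $n_G\ge w(G)/6\ge A(G)/12$ on $(8,\infty)$.

Assume next that $\rho(F)=\rho(F')=0$. It suffices to show that $\beta(F,G)\le\beta(F',G)$, and we may suppose $w(F)>0$. We omit the arguments and use primes for the data of $F'$. Put $\tau=(A'-A)/A'$. Since $w\le w'$ and $q\le q'$, we have $(w'-w)/w'\le\tau$ and $q'-q\le2\tau$. Furthermore $F^\sharp\le m$ on $(3,7)$, and $0\le m'-m\le w'-w$. Hence
\[
 \|u_{F'}-u_F\|\le\frac{w'-w}{m'}+4m\Bigl(\frac1m-\frac1{m'}\Bigr)\le\frac{5(w'-w)}{m'}\le30\tau.
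\]
By \eqref{eq:lip}, $|X'-X|\le32C\tau$. Therefore
\[
 A'(1+\eta X')-A(1+\eta X)\ge(A'-A)-\eta A\,|X'-X|\ge(1-32C\eta)(A'-A)\ge0.
\]

By \eqref{eq:rhoq}, the only remaining case is $\rho(F)=0<\rho(F')$. Let $F''$ be obtained from $F'$ by setting its upper half equal to $0$ on $(0,1]$. Then $F\le F''\le F'$. The second case applies to $F\le F''$, and the first to $F''\le F'$.
\end{proof}

\begin{proposition}\label{prop:triangle}
The operation $\otimes_d$ is a continuous triangle function, and $d\mapsto\otimes_d$ is a continuous map $\cM\to C(\Delta\times\Delta,\Delta)$.
\end{proposition}
\begin{proof}
The function $W(F,G)$ is non-negative and symmetric in $F$ and $G$. It is monotone in $x$, since $\beta(F,G)$ is, and since the Stieltjes measure of the remaining part is
\[
 k_F\,dG^\sharp+k_G\,dF^\sharp+n_G\,dk_F+n_F\,dk_G\ge0.
\]
As $k_\eps=1$ and $n_\eps=0$, we have $W(\eps,G)=G^\sharp$. Lemma \ref{lem:monotone} now gives $W(F,G)\le F^\sharp\wedge G^\sharp$. Thus $FG:=F\otimes_dG$ belongs to $\Delta$, and its halves are $F^\flat\wedge G^\flat$ and $W(F,G)$. The operation is commutative and monotone, with neutral element $\eps$.

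On $(0,1)$ we have $xk_F'=n_F$ almost everywhere, and so $(xk_Fk_G)'=W(F,G)$. It follows that
\[
 k_{FG}=k_Fk_G,\qquad\rho(FG)=\rho(F)\rho(G),\qquad n_{FG}=k_Fn_G+k_Gn_F+\beta(F,G).
\]
In particular, $n_{FG}=\rho(F)n_G+\rho(G)n_F$ on $(2,8)$. We claim that
\begin{equation}\label{eq:derivation}
 \beta(FG,H)=\rho(F)\beta(G,H)+\rho(G)\beta(F,H).
\end{equation}
If $\rho(F)$ and $\rho(G)$ are positive, then $q=1$ and $\kappa=0$ at $F$, $G$ and $FG$. On such elements $\beta(-,H)$ is a fixed multiple of $w$, which gives \eqref{eq:derivation}. If $\rho(F)>0=\rho(G)$, then $q(FG)=q(G)$ by \eqref{eq:rhoq}, and $(FG)^\sharp=\rho(F)G^\sharp$ on $(2,8)$. So $\ell(FG)=\ell(G)$ and $A(FG)=\rho(F)A(G)$, which again gives \eqref{eq:derivation}. If $\rho(F)=\rho(G)=0$, both sides vanish. Consequently,
\[
 n_{(FG)H}=k_Fk_Gn_H+k_Fk_Hn_G+k_Gk_Hn_F+\rho(F)\beta(G,H)+\rho(G)\beta(F,H)+\rho(H)\beta(F,G).
\]
This is symmetric in $F$, $G$ and $H$, and so are $k_{(FG)H}$ and $((FG)H)^\flat$. Hence $\otimes_d$ is associative.

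It remains to show that $\beta$ is jointly continuous in $(d,F,G)$. Where $A(F)A(G)=0$, this follows from $0\le\beta\le2\eta A(F)A(G)$. On the open set $\{A>0\}$ the function $\kappa$ is continuous, because it vanishes for $q\ge\frac12$ and $\rho=0$ for $q<1$. Finally, $X$ is continuous where $\kappa(F)\kappa(G)>0$, and $0\le X\le\kappa(F)\kappa(G)$ everywhere.
\end{proof}

\subsection{Isometries induce isomorphisms}

\begin{proposition}\label{prop:forward}
If $M_d$ and $M_{d'}$ are isometric, then $(\Delta,\otimes_d)$ and $(\Delta,\otimes_{d'})$ are isomorphic topological semigroups.
\end{proposition}
\begin{proof}
Let $\theta:L_d\to L_{d'}$ be a homeomorphism as in Lemma \ref{lem:morita}. By Proposition \ref{prop:isotopy}, choose an admissible isotopy $H_t$ as in (1) for $g=K_{d'}^{-1}\theta K_d$, and an admissible isotopy $H_t'$ as in (2) for $\theta$. For $F\in\Delta$, put
\[
 t=\min(1,2-2q(F)),\qquad m=m(F),\qquad m_-=\int_8^9F^\sharp,\qquad m_+=\int_{13}^{14}F^\sharp.
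\]
We define $\Phi F$ by keeping $F^\flat$ and making two changes to $F^\sharp$.
\begin{itemize}
\item If $m>0$, write $F^\sharp(3+x)=m\,u(x)$ with $u\in\cU$, and replace $u$ by $H_tu$.
\item If $m_+>m_-$, write $F^\sharp(9+x)=m_-+(m_+-m_-)\,u(x)$ with $u\in\cU$, and replace $u$ by $H_t'u$.
\end{itemize}
By admissibility, the new upper half is monotone and is positive on the same set as before. So $\Phi F\in\Delta$. The numbers $t$, $m$ and $m_\pm$ are unchanged, so $\Phi$ is bijective. The two changes are bounded by $m$ and by $m_+-m_-$, so $\Phi$ is continuous also where these numbers vanish. Thus $\Phi$ is a homeomorphism.

The map $\Phi$ preserves $\rho$, $q$, $A$ and $\kappa$, and it fixes every $F$ with $q(F)=1$. If $F$ has the label $(f,s)$ with respect to $d$, then $t=1$ and $\Theta(u_F)<\delta$. Hence $\Phi F$ has the label $(\theta(f),s)$ with respect to $d'$. We now verify that $\Phi(F\otimes_dG)=\Phi F\otimes_{d'}\Phi G$. The lower halves clearly agree.

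If $\rho(F)$ and $\rho(G)$ are positive, then the product does not depend on the metric, and $\Phi$ fixes $F$, $G$ and their product.

If $\rho(F)>0=\rho(G)$, then $\Phi F=F$ and $q(F\otimes_dG)=q(G)$. For either metric, the upper half of the product is
\[
 \rho(F)\,G^\sharp+\eta A(F)A(G)\,1_{(8,\infty)}.
\]
Both changes commute with multiplication by a positive number and with the addition of a constant on $(8,\infty)$. This gives the equality.

If $\rho(F)=\rho(G)=0$, the upper half of $F\otimes_dG$ is $\beta(F,G)$, to which the first change does not apply. If $\ell(F)*\ell(G)=o$, this function is constant on $(8,\infty)$. It is then left unchanged by $\Phi$, and it is also the upper half of $\Phi F\otimes_{d'}\Phi G$. If $\ell(F)*\ell(G)=(h,s)$, then $q(F\otimes_dG)\le q(F)<\frac12$. So $\Phi$ replaces the profile $e_h$ on $(9,13)$ by $H_1'e_h=e_{\theta(h)}$. Since $\theta$ preserves joins and shifts, the result is the upper half of $\Phi F\otimes_{d'}\Phi G$.
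\end{proof}

\subsection{Isomorphisms induce isometries}

\begin{proposition}\label{prop:backward}
If $(\Delta,\otimes_d)$ and $(\Delta,\otimes_{d'})$ are isomorphic as abstract semigroups, then $M_d$ and $M_{d'}$ are isometric.
\end{proposition}
\begin{proof}
We recover the labels from the multiplication $\otimes_d$, written as juxtaposition. If $\rho(F)=0$, then $(F^2)^\sharp=\beta(F,F)$ and $F^3=F^4=F^\flat/2$. Moreover, $\rho$ is multiplicative and takes the value $1$ only at $\eps$. Hence
\[
 \cN:=\{F\ne\eps\mid F^3=F^4\}=\{F\mid\rho(F)=0\}
\]
and, for $l\in\Delta$,
\[
 \cN_l:=\{F\in\cN\mid F^2\ne F^3=l/2\}=\{F\mid F^\flat=l,\ \rho(F)=0,\ w(F)>0\}.
\]

Let $U$ and $V$ each be a product of two elements of $\cN_l$. Write $U\sim V$ if $PU=P'V$ for some $P,P'\notin\cN$. Since $\rho(U)=w(U)=0$, we have $(PU)^\sharp=\rho(P)U^\sharp$. Every number in $(0,1]$ is of the form $\rho(P)$ for a constant function $P$ with $P^\flat=1$. So $U\sim V$ if and only if $U^\sharp$ is a positive multiple of $V^\sharp$. The function $1+\eta X(F,G)$ equals $1$ on $(8,9)$, and $X(F,G)$ and $\ell(F)*\ell(G)$ determine each other. Therefore
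\[
 FG\sim F'G'\iff\ell(F)*\ell(G)=\ell(F')*\ell(G')\qquad(F,G,F',G'\in\cN_l).
\]
As $*$ is idempotent, we obtain
\[
 \ell(F)=\ell(G)\iff F^2\sim G^2,\qquad\ell(F)*\ell(G)=\ell(H)\iff FG\sim H^2.
\]

Next we describe $\ell(\cN_l)$ when $\cN_l\ne\varnothing$. The set $\cN_l$ is convex, and $\kappa$ is continuous on it. Setting the upper half of one of its elements equal to $0$ on $(0,7]$ gives an element of $\cN_l$ with profile $0$, and hence with $\kappa=0$ by \eqref{eq:delta}. So $\kappa(\cN_l)$ is an interval containing $0$. If $F\in\cN_l$ and $\kappa(F)>0$, then, by Proposition \ref{prop:isotopy}(1) and the homogeneity of $Q$, we can give $\pi(u_F)$ any value in $Q$ without changing $\kappa(F)$ and without leaving $\cN_l$. Thus $\ell(\cN_l)$ is either $\{o\}$ or $\{o\}\cup(L_d\times I)$, for an unbounded interval $I\subseteq[0,\infty)$. The second possibility occurs for $l=1_{(2,\infty)}$, where the linear profile gives $\kappa=1$.

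For this $l$, an isomorphism of the two semigroups maps $\cN_l$ onto some set $\cN_{l'}$ and preserves $\sim$. It therefore induces a $*$-isomorphism between the corresponding sets of labels. This isomorphism preserves the absorbing element $o$, and Lemma \ref{lem:magma} applies.
\end{proof}

\subsection{The complexity of triangle functions}

Propositions \ref{prop:triangle}, \ref{prop:forward} and \ref{prop:backward} together give

\begin{theorem}\label{thm:reduction}
There is a continuous map $d\mapsto\otimes_d$ from the space of metrics on $\N$ to the space of continuous triangle functions such that the following assertions are equivalent.
\begin{enumerate}
\item The completions of $(\N,d)$ and $(\N,d')$ are isometric.
\item $(\Delta,\otimes_d)$ and $(\Delta,\otimes_{d'})$ are isomorphic as topological semigroups.
\item $(\Delta,\otimes_d)$ and $(\Delta,\otimes_{d'})$ are isomorphic as abstract semigroups.
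\end{enumerate}
\end{theorem}

In view of Examples \ref{exs:class}(2) and (3), we conclude

\begin{theorem}\label{thm:complete}
Isomorphism of continuous triangle functions, regarded as topological semigroups, is a complete orbit equivalence relation. It is thus Borel bireducible with isometry of Polish metric spaces and with homeomorphism of compact metric spaces. Neither topological nor algebraic isomorphism of continuous triangle functions is Borel or classifiable by countable structures. In particular, neither is Borel reducible to isomorphism of continuous t-norms.
\end{theorem}

\begin{remark}
The isomorphisms in Theorems \ref{thm:reduction} and \ref{thm:complete} are not required to be monotone, and we make no claim about the complexity of the finer relation of order isomorphism. The embeddings of Theorem \ref{thm:universal}, on the other hand, do preserve and reflect the order. Our arguments also do not determine the complexity of the isomorphism problem within the smaller classes of Archimedean triangle functions and of quantale structures on $\Delta$.
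\end{remark}

\begin{thebibliography}{99}

\bibitem{And67} {\sc R.~D. Anderson}, {\em On topological infinite deficiency}, Michigan Math. J., 14 (1967), pp.~365--383.

\bibitem{Cle12} {\sc J.~D. Clemens}, {\em Isometry of Polish metric spaces}, Ann. Pure Appl. Logic, 163 (2012), pp.~1196--1209.

\bibitem{Day70} {\sc B.~Day}, {\em On closed categories of functors}, in Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, pp.~1--38.

\bibitem{Fla97} {\sc R.~C. Flagg}, {\em Quantales and continuity spaces}, Algebra Universalis, 37 (1997), pp.~257--276.

\bibitem{Fra75} {\sc M.~J. Frank}, {\em Associativity in a class of operations on spaces of distribution functions}, Aequationes Math., 12 (1975), pp.~121--144.

\bibitem{GK03} {\sc S.~Gao and A.~S. Kechris}, {\em On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc., 161 (2003), no.~766.

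\bibitem{HSZ} {\sc J.~He, L.~Shen, and Y.~Zhou}, {\em The complexity of classifying continuous t-norms up to isomorphism}, preprint, 2024.

\bibitem{Hjo00} {\sc G.~Hjorth}, {\em Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{HR12} {\sc D.~Hofmann and C.~D. Reis}, {\em Probabilistic metric spaces as enriched categories}, 2012, arXiv:1201.1161.

\bibitem{Kel31} {\sc O.-H. Keller}, {\em Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum}, Math. Ann., 105 (1931), pp.~748--758.

\bibitem{Ken74} {\sc D.~G. Kendall}, {\em Foundations of a theory of random sets}, in Stochastic Geometry, Wiley, 1974, pp.~322--376.

\bibitem{LLZ25} {\sc H.~Lai, M.~Luo, and J.~Zhang}, {\em When is the operation $\tau_{T,L}$ a triangle function on $\Delta^+$?}, 2025, arXiv:2510.26439.

\bibitem{Law73} {\sc F.~W. Lawvere}, {\em Metric spaces, generalized logic, and closed categories}, Rend. Sem. Mat. Fis. Milano, 43 (1973), pp.~135--166.

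\bibitem{Lin65} {\sc C.-H. Ling}, {\em Representation of associative functions}, Publ. Math. Debrecen, 12 (1965), pp.~189--212.

\bibitem{Men42} {\sc K.~Menger}, {\em Statistical metrics}, Proc. Nat. Acad. Sci. U.S.A., 28 (1942), pp.~535--537.

\bibitem{Mic56} {\sc E.~Michael}, {\em Continuous selections. I}, Ann. of Math., 63 (1956), pp.~361--382.

\bibitem{MS57} {\sc P.~S. Mostert and A.~L. Shields}, {\em On the structure of semigroups on a compact manifold with boundary}, Ann. of Math., 65 (1957), pp.~117--143.

\bibitem{Nac65} {\sc L.~Nachbin}, {\em Topology and order}, Van Nostrand, 1965.

\bibitem{RZ18} {\sc C.~Rosendal and J.~Zielinski}, {\em Compact metrizable structures and classification problems}, 2016, arXiv:1610.00370.

\bibitem{SPS} {\sc S.~Saminger-Platz and C.~Sempi}, {\em A primer on triangle functions I, II}, Aequationes Math., 76 (2008), pp.~201--240, and 80 (2010), pp.~239--268.

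\bibitem{SS83} {\sc B.~Schweizer and A.~Sklar}, {\em Probabilistic metric spaces}, North-Holland, 1983.

\bibitem{Sma76} {\sc S.~Smale}, {\em On the differential equations of species in competition}, J. Math. Biol., 3 (1976), pp.~5--7.

\bibitem{TW89} {\sc H.~Toru\'nczyk and J.~West}, {\em Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc., 80 (1989), no.~406.

\bibitem{Wal43} {\sc A.~Wald}, {\em On a statistical generalization of metric spaces}, Proc. Nat. Acad. Sci. U.S.A., 29 (1943), pp.~196--197.

\bibitem{Won67} {\sc R.~Y.~T. Wong}, {\em On homeomorphisms of certain infinite dimensional spaces}, Trans. Amer. Math. Soc., 128 (1967), pp.~148--154.

\bibitem{Yin92} {\sc M.~Ying}, {\em On probabilistic normed spaces under $\tau_{T,L}$}, 1992; see the account in \cite{LLZ25}.

\bibitem{Zie16} {\sc J.~Zielinski}, {\em The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math., 291 (2016), pp.~635--645.

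\end{thebibliography}

\end{document}
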